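\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{exam}{Example}

\newcommand\Spec{\operatorname{Spec}}
\newcommand\tr{\operatorname{Tr}}
\newcommand\res{\operatorname{Res}}
\newcommand\OO{{\mathcal O}}
\newcommand\HH{{\mathcal H}}
\newcommand\MM{{\mathcal M}}
\newcommand\EE{{\mathcal E}}
\newcommand\FF{{\mathcal F}}
\newcommand\C{{\mathbb C}}
\newcommand\PP{{\mathbb P}}

\begin{document}

\title[The trace criterion for Hurwitz schemes]{A short proof of the trace criterion \\ for Hurwitz schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Mu\~noz Porras
and Plaza Mart\'{\i}n that characterizes finite coverings among the
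points $B$ of the Sato Grassmannian defined by pointed curves, by the
condition $\tr(B)\subseteq B$. The base of the covering is obtained from
an idempotent acting on a vector bundle on the projective line. The proof
works over any base scheme, with the trace property in the definition of
the Hurwitz functor imposed on the whole family. We show that this
reading is necessary: if the property is imposed only on closed fibres,
the statement holds over reduced Jacobson bases but fails over the dual
numbers.
\end{abstract}

\maketitle

\section{Introduction}

The Krichever map sends a pointed curve with formal parameters to the
space of Laurent expansions of its functions, which is a point of the
Sato Grassmannian. Its extension to finite coverings was developed by
M.~R.~Adams and M.~J.~Bergvelt (\cite{AB}) and by Y.~Li and M.~Mulase
(\cite{LM}). J.~M.~Mu\~noz Porras and F.~J.~Plaza Mart\'{\i}n
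(\cite{MP}) observed that the algebra of the upper curve already
determines the covering, and derived equations for Hurwitz schemes from
this fact. Our purpose is to give a simpler proof of their main theorem.

Let $\MM^\infty(r)$ be the functor of curves $Y$ with marked points
$y_1,\dots,y_r$ and formal parameters. Let $\HH^\infty(e_1,\dots,e_r)$
be the functor of coverings $\pi\colon Y\to X$ with a marked fibre
$\pi^*x=\sum e_iy_i$, compatible parameters, and the property $(\ast)$:
traces of functions on $Y-\pi^{-1}(x)$ are regular on $X-x$. Theorem~4.8
of~\cite{MP} asserts that, for an $S$-valued point $B$ of
$\MM^\infty(r)$,
$$
B\in\HH^\infty(e_1,\dots,e_r)(S)\quad\Longleftrightarrow\quad
\tr(B)\subseteq B .
$$
Here $\tr$ is the trace of $\prod_i\C((z^{1/e_i}))$ over $\C((z))$.

The substance of the theorem is the construction of $X$ from $B$.
In~\cite{MP} one first shows that $\tr(B)$ is a point of the
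Grassmannian of $\C((z))$ (Lemma~4.4). One then applies the inverse
Krichever construction to it (Theorem~4.3, which rests on~\cite{MP99}),
and recovers $\pi$ from an inclusion of filtered algebras (Theorem~4.6).
The sequel~\cite{MP05} states a generalization without a new argument,
and we know of no other proof. The inverse construction has to turn a
filtered algebra into a proper flat family, and is a theorem in its own
right; for treatments in families see A.~Polishchuk (\cite{Po}) and
D.~Badulin and V.~Levashev (\cite{BL}).

The proof of Theorem~\ref{thm:main} below uses neither this construction
nor the geometry of the Grassmannian. The normalized trace $p$ is a
projector. If it preserves $B$, it fixes a function whose polar divisor
is a multiple of $\sum e_iy_i$. This function gives a finite flat map
$\phi\colon Y\to\PP^1$, and $p$ becomes an idempotent endomorphism of
the vector bundle $\phi_*\OO_Y$. The curve $X$ is the spectrum of its
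image. Since a direct summand of a vector bundle is a vector bundle, $X$
is automatically proper and flat, and $\pi$ is finite.

The ingredients are not new. The projector $p$ and the identity
$\tr(B)=B\cap\C((z))$ appear in~\cite[Lemmas~4.4 and~4.5]{MP}, and the
transfer of finiteness properties along a projector is the classical
Reynolds operator argument (see~\cite{HE}). Viewing a curve as a vector
bundle of algebras over another curve is standard in the theory of
spectral curves (\cite{BNR}; see also~\cite[\S6]{SW}). Our contribution
is to apply $p$ to this bundle, which makes the reconstruction theorem
unnecessary.

One point in the statement requires a correction. Definition~4.1
of~\cite{MP} imposes $(\ast)$ only on the fibres over closed points,
whereas we impose it on the family. Our implication ``$\Leftarrow$''
therefore contains the original one, over every base. With the original
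wording, ``$\Rightarrow$'' is false over the dual numbers
(Example~\ref{exam:tacnode}). In \S\ref{sec:fibres} we prove it as worded
when $S$ is reduced and Jacobson, and for any $S$ when $X$ is smooth or
$\pi$ is flat. We also show that, over an affine base, it holds for a
given covering exactly when the family has the property $(\ast)$. So the
correction removes only the counterexamples.

All schemes are over $\C$, and families of curves are of finite
presentation, as usual. References to~\cite{MP} follow the arXiv version.
We use three standard facts about families of finite presentation
(\cite{EGA}): a line bundle on a proper family that is ample on the
fibres is relatively ample and satisfies Serre vanishing; a proper
quasi-finite morphism is finite; and a morphism between flat families is
flat if it is flat on every fibre.

\section{Pointed curves over the projective line}

Fix positive integers $e_1,\dots,e_r$ with sum $n$. For a $\C$-algebra
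$R$ put
$$
V_+:=\prod_{i=1}^rR[[z_i]],\qquad V:=\prod_{i=1}^rR((z_i)),\qquad
K:=R((z)),
$$
and regard $K$ as a subring of $V$ by $z=(z_1^{e_1},\dots,z_r^{e_r})$.
Then $V_+$ is free of rank $n$ over $R[[z]]$ and $V=V_+[z^{-1}]$. Hence
there is a trace $\tr\colon V\to K$, and
$$
p:=\tfrac1n\tr
$$
is a $K$-linear projector of $V$ onto $K$ with $p(V_+)=R[[z]]$.

\begin{defn}
A pointed curve over $S$ is a proper flat family $Y\to S$ of
geometrically reduced curves, together with disjoint smooth sections
$y_1,\dots,y_r$ and formal parameters $z_1,\dots,z_r$ along them, such
that each irreducible component of each fibre meets some $y_i$. The
functor of isomorphism classes is $\MM^\infty(r)$. We write
$D:=\sum e_iy_i$.
\end{defn}

Let $S=\Spec R$. The parameters identify the completion of $\OO_Y$ along
$D$ with $V_+$, and the ideal of $D$ with $zV_+$. Thus each element of
$$
B:=H^0(Y-D,\OO_Y)
$$
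has a Laurent expansion in $V$. We call $f\in B$ \emph{monic} of order
$N\geq1$ if its expansion lies in $z^{-N}(1+zV_+)$. In that case we put
$u:=f^{-1}\in V_+$.

\begin{lem}\label{lem:pencil}
Monic elements exist. A monic $f$ defines a finite locally free morphism
$\phi\colon Y\to\PP^1_S$. Laurent expansion identifies the rings of
$\phi^{-1}(\Spec R[f])$, of $\phi^{-1}(\Spec R[u])$ and of their
intersection with the subrings
$$
B,\qquad B':=B[u]\cap V_+,\qquad B[u]
$$
of $V$, respectively. Moreover,
$$
V_+=B'\otimes_{R[u]}R[[u]],\qquad V=B\otimes_{R[f]}R((u)).
$$
\end{lem}

\begin{proof}
The divisor $D$ is ample on every fibre, so $H^1(Y,\OO_Y((N-1)D))=0$ for
large $N$. The section $z^{-N}$ of $\OO_Y(ND)|_D$ then lifts to a monic
element.

If $f$ is monic of order $N$, the sections $1$ and $f$ generate
$\OO_Y(ND)$, and define $\phi$ with $\phi^*(\infty)=ND$. No component of
a fibre is contracted, since each meets $D$ without being contained in
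it. So $\phi$ is finite. It is flat on each fibre, because the fibres are
reduced and all their components dominate the line. Hence $\phi$ is
finite locally free.

Let $C$ be the ring of $\phi^{-1}(\Spec R[u])$. It is a finite projective
$R[u]$-module and $uC$ is the ideal of $ND$, so
$C\otimes_{R[u]}R[[u]]=V_+$. Inverting $u$, and using $C_u=B_f$, we get
$B\otimes_{R[f]}R((u))=V$. By flatness, $B$, $C$ and $B_f$ inject into
$V$. Tensoring $R[u]=R[u,u^{-1}]\cap R[[u]]$ with the flat module $C$
gives $C=B[u]\cap V_+$.
\end{proof}

In particular, the subring $B\subset V$ determines the pointed curve, and
its formation commutes with base change in $R$. As in~\cite{MP}, we
identify a point of $\MM^\infty(r)$ with $B$. Over a general $S$, the
rings $B$, $K$ and $V$ form sheaves, and inclusions between them are
understood as inclusions of sheaves.

\section{Characterization of the Hurwitz functor}

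\begin{defn}
A covering over $S$ consists of:
\begin{enumerate}
\item a pointed curve $Y$ as above;
\item a pointed curve $X$ with geometrically integral fibres, one section
$x$ and a parameter $z$;
\item a finite $S$-morphism $\pi\colon Y\to X$ of degree $n$ such that
$\pi^*x=D$ and $\pi^*z=z_i^{e_i}$ along $y_i$.
\end{enumerate}
Let $A\subseteq B\cap K$ be the algebra of functions on $X-x$. The
covering has the property $(\ast)$ if $\tr(B)\subseteq A$. The Hurwitz
functor $\HH^\infty(e_1,\dots,e_r)$ classifies coverings with this
property up to isomorphism.
\end{defn}

Lemma~\ref{lem:pencil} also applies to $X$, with $r=n=1$. Applying it to
both curves with the same monic $f\in A$ gives $V=B\otimes_AK$. So, over
a field, $\tr$ restricts to the trace of rational functions from $Y$ to
$X$, and $(\ast)$ is the property of that name in~\cite{MP}. It is
preserved by any base change $R\to R'$, since $B$ spans $B\otimes_RR'$.

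\begin{thm}\label{thm:main}
For any $\C$-scheme $S$ and any $B\in\MM^\infty(r)(S)$, these two
conditions are equivalent:
\begin{enumerate}
\item $B$ comes from a point of $\HH^\infty(e_1,\dots,e_r)(S)$;
\item $\tr(B)\subseteq B$.
\end{enumerate}
The covering in $(1)$ is then unique up to a unique isomorphism, and
$A=\tr(B)=B\cap K$.
\end{thm}

\begin{proof}
If (1) holds, then $\tr(B)\subseteq A\subseteq B$. Assume (2). We prove
existence and uniqueness for $S=\Spec R$; the general case follows by
gluing.

\emph{Construction.} The image under $p$ of a monic element is monic, so
we may choose a monic $f\in B\cap K$, of order $N$ say. Let $\phi$ and
$B'$ be as in Lemma~\ref{lem:pencil}. Since $u\in K$, the projector $p$
preserves $B[u]$, and hence also $B'=B[u]\cap V_+$. It therefore defines
an idempotent endomorphism of the vector bundle $\EE:=\phi_*\OO_Y$ on
$\PP^1_S$. The sections of its image $\FF$ on the two charts are the
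rings $A:=B\cap K$ and $A':=B'\cap K$. So $\FF$ is both a subalgebra and
a direct summand of $\EE$. Put $X:=\Spec\FF$. Then $\phi$ factors as
$$
Y\overset{\pi}\longrightarrow X\overset{\psi}\longrightarrow\PP^1_S
$$
with $\pi$ finite and $\psi$ finite locally free. In particular, $X$ is
proper, flat and of finite presentation over $S$.

\emph{The marked point.} As $p$ is $R[[u]]$-linear, the completion of $X$
along $\psi^{-1}(\infty)$ has ring
$$
A'\otimes_{R[u]}R[[u]]=p\big(B'\otimes_{R[u]}R[[u]]\big)=p(V_+)=R[[z]],
$$
in which $u$ is a unit times $z^N$. Thus $z=0$ defines a smooth section
$x$ with formal parameter $z$, and $X-x=\Spec A$. On completions, $\pi$
is the inclusion $R[[z]]\subseteq V_+$. Hence $\pi^*z=z_i^{e_i}$,
$\pi^*x=D$, and $\pi$ has degree $n$. The property $(\ast)$ holds because
$\tr(B)=p(B)=A$.

\emph{The fibres.} Let $R\to k$ be a homomorphism to a field. The fibre
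$X_k$ is finite and flat over $\PP^1_k$, with completion $k[[z]]$ over
$\infty$. The algebra of its generic fibre over $\PP^1_k$ therefore
embeds in the field $k((z))$. By flatness, $X_k$ is an integral curve.

\emph{Uniqueness.} The algebra $A_1$ of any covering $Y\to X_1$ with the
property $(\ast)$ satisfies
$$
A_1\subseteq B\cap K\subseteq p(B)\subseteq A_1 ,
$$
so $A_1=A$. By Lemma~\ref{lem:pencil}, both $X_1$ and $X$ are glued from
the subrings $A$ and $A[u]\cap R[[z]]$ of $K$. This identifies them,
compatibly with the sections, the parameters and the maps from $Y$. The
identification is unique because $\OO_X\to\pi_*\OO_Y$ is injective.
\end{proof}

\subsection{Equations}

The same lemma yields the equations of the Hurwitz functor. Let
$B^\perp$ be the orthogonal of $B$ for the pairing
$\langle v,w\rangle:=\res_{z=0}\tr(vw)\,dz$ on $V$.

\begin{cor}\label{cor:equations}
The morphism $\HH^\infty(e_1,\dots,e_r)\to\MM^\infty(r)$ is a closed
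immersion. Over a point $B\in\MM^\infty(r)(\Spec R)$, its ideal
$I\subseteq R$ is generated by the elements
$$
\res_{z=0}\tr(b)\tr(w)\,dz,\qquad b\in B,\ w\in B^\perp .
$$
\end{cor}

\begin{proof}
The pairing of $z_i^a$ with $z_j^c$ is $e_i$ if $i=j$ and $a+c=-e_i$, and
is zero otherwise. Hence every $R$-linear form on $V$ that vanishes on
some $z^mV_+$ equals $\langle\,\cdot\,,w\rangle$ for some $w\in V$.

Choose a monic $f$ and generators $\ell_1,\dots,\ell_q$ of the dual of
the finite projective $R[f]$-module $B$. Extend them to maps
$V=B\otimes_{R[f]}R((u))\to R((u))$. An element $v\in V$ lies in $B$ if
and only if the coefficient of $u^j$ in $\ell_i(v)$ vanishes for all $i$
and all $j\geq1$. These coefficients are forms of the kind above. So $B$
is cut out by a set of elements of $B^\perp$, and their images cut out
$B\otimes_RR'$ after any base change $R\to R'$.

Now $\langle\tr(b),w\rangle=\res_{z=0}\tr(b)\tr(w)\,dz$. Hence $IR'=0$
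implies that $B\otimes_RR'$ is stable under the trace. The converse holds
because the image of $B^\perp$ is orthogonal to $B\otimes_RR'$.
Theorem~\ref{thm:main} finishes the proof.
\end{proof}

\section{The property $(\ast)$ on closed fibres}\label{sec:fibres}

This section compares our definition with that of~\cite{MP}. It is not
needed for Theorem~\ref{thm:main}.

\begin{exam}\label{exam:tacnode}
Take $r=2$, $e_1=e_2=1$ and $t:=z^{-1}$. For a unit $\lambda\in R$, put
\begin{align*}
A&:=R\oplus t^2R[t],\\
B&:=\{(g,h)\in R[t]^2\mid h(0)=g(0),\ h'(0)=\lambda g'(0)\}.
\end{align*}
Adding the sections $t=\infty$ gives flat families $X$ and $Y$, whose
fibres are a cuspidal cubic and two lines meeting in a tacnode,
respectively. The diagonal inclusion $A\subset B$ defines a covering of
degree $2$, unramified over $t=\infty$. Since $B$ is spanned by $(1,1)$,
$(t,\lambda t)$ and $t^2R[t]^2$, we have
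$$
\tr(B)=A+R\,(1+\lambda)t .
$$
So $(\ast)$ holds if and only if $\lambda=-1$, and $\tr(B)\subseteq B$ if
and only if $\lambda^2=1$.

Now let $R=\C[\varepsilon]/(\varepsilon^2)$ and $\lambda=\varepsilon-1$.
The closed fibre has the property $(\ast)$, so the covering satisfies
Definition~4.1 of~\cite{MP}. But $\lambda^2=1-2\varepsilon$, and
therefore $\tr(B)\not\subseteq B$.
\end{exam}

\begin{rem}
The step of~\cite{MP} that fails here is the passage from closed fibres
to the family in Lemma~4.5. The same example with $R=\C$ and $\lambda=2$
contradicts Corollary~4.7 of~\cite{MP}: the intersection $B\cap K=A$ is a
point of the Grassmannian of $\C((z))$, but $\tr(B)\not\subseteq B$.
\end{rem}

\begin{prop}\label{prop:fibres}
Consider a covering over $S=\Spec R$ whose fibres over closed points have
the property $(\ast)$. Then $A=B\cap K$. Consequently,
$\tr(B)\subseteq B$ if and only if the covering has the property
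$(\ast)$. Both conditions hold in each of the following cases:
\begin{enumerate}
\item the Jacobson radical of $R$ is zero;
\item $\pi$ is flat;
\item $X$ is smooth over $S$.
\end{enumerate}
\end{prop}

\begin{proof}
A monic $f\in A$ gives maps $\psi$ and $\phi$ from $X$ and $Y$ to
$\PP^1_S$, and a map of vector bundles $\psi_*\OO_X\to\phi_*\OO_Y$. By
the proof of Theorem~\ref{thm:main}, this map is split injective on
$\PP^1_s$ for each closed point $s$. The locus where it is not injective
on fibres is closed in $\PP^1_S$. Its image in $S$ is closed and contains
no closed point, so it is empty. Hence $B/A$ is projective over $R[f]$,
and injects into $(B/A)\otimes_{R[f]}R((u))=V/K$. This means that
$A=B\cap K$.

The ideal $I$ of Corollary~\ref{cor:equations} lies in every maximal
ideal, so it vanishes in case (1). In case (2), $B$ is finite projective
over $A$, and its trace $B\to A$ induces $\tr$ on $V=B\otimes_AK$. In
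case (3), $\pi$ is flat, by the argument used for $\phi$ in
Lemma~\ref{lem:pencil}.
\end{proof}

In particular, the two definitions agree over every reduced Jacobson
scheme, such as the spectrum of a field or a reduced scheme of finite
type over $\C$. Over such a base, Theorem~\ref{thm:main} is Theorem~4.8
of~\cite{MP} exactly as worded there.

\section{Final Remarks}

The proof of Theorem~\ref{thm:main} uses the characteristic only to
divide by $n$. The theorem therefore holds over any
${\mathbb Z}[1/n]$-scheme.

The proof also applies to the setting of~\cite[\S3]{MP05}, where $X$ is
reduced and has several marked points, provided $(\ast)$ is again imposed
on the family. There $K$ is a product of rings of Laurent series and $z$
is the tuple of their variables. The generic fibre of
$X_k\to\PP^1_k$ then embeds in a product of fields, so that $X_k$ is
reduced.

The equations for $\tau$-functions in~\cite[Theorems~4.10 and~4.11]{MP}
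come from those of Corollary~\ref{cor:equations} by taking
Baker--Akhiezer functions as generating series for $B$ and $B^\perp$.
That translation is independent of the argument given here, and we have
not reproved it.

\end{document}
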